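\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf One-sided FKPP travelling waves in a space-time random environment: breakdown of Kesten's law and new critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fragmentation chains and branching random walks that are killed at a line and reproduce in an i.i.d.\ space-time environment. The associated one-sided FKPP equation has a unique travelling wave above a critical speed and none otherwise. Without an environment, the critical process survives $n$ generations with probability $\exp(-\Theta(n^{1/3}))$, and at distance $\eps$ from criticality it survives forever with probability $\exp(-\Theta(\eps^{-1/2}))$. We show that both laws fail whenever the mean offspring number is random, however weak the disorder. For an inverse-gamma environment we find the laws that replace them. The quenched rates are $n^{1/2}$ and $\eps^{-1}$, with explicit constants, and the annealed rates are $n^{1/4}$ and $\eps^{-1/2}$.
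\end{abstract}

\section{Introduction}

This paper is about the phase transition of branching systems that are killed at a line. For homogeneous fragmentations Knobloch \cite{Kno} proved that the one-sided Fisher-Kolmogorov-Petrovskii-Piscounov (FKPP) equation has a travelling wave precisely when the slope $c$ of the line exceeds a critical value $c^*$, and that this wave is the extinction probability. Near $c^*$ the homogeneous models with light tails that have been analysed share the same two exponents. At $c=c^*$ the logarithm of the probability of surviving $n$ generations is of order $-n^{1/3}$, as first found by Kesten \cite{Kes}. At $c=c^*+\eps$ the logarithm of the probability of surviving forever is of order $-\eps^{-1/2}$.

These results rest on the independence of distinct fragments. We ask what remains of them when fragments of the same size and generation are exposed to the same random conditions. The travelling wave equation then becomes the random equation
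\[
f(\omega,x)=G_o\Big(\sum_{j}p_j\,f(\tau_{(1,j)}\omega,\,x+c-j)\Big),\qquad x\ge0,
\]
with $f(\omega,x)=1$ for $x<0$. Here $\omega$ is the environment, $\tau$ is its shift and $G_o$ is a random generating function. The notation is explained in the next section.

We show that existence and uniqueness of travelling waves carry over to this setting, whereas the critical behaviour does not. The following table gives the size of minus the logarithm of the survival probability. Its first row is classical and the others are proved here.
\begin{center}
\begin{tabular}{l|c|c}
 & $c=c^*$, $n$ generations & $c=c^*+\eps$, forever\\ \hline
no environment & $\asymp n^{1/3}$ & $\asymp\eps^{-1/2}$\\
general environment, quenched & $\gg n^{1/3}$ & $\gg\eps^{-1/2}$\\
inverse-gamma environment, quenched & $\sim\sqrt{2\kappa\theta n}$ & $\sim\kappa/\eps$\\
inverse-gamma environment, annealed & $\asymp n^{1/4}$ & $\asymp\eps^{-1/2}$
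\end{tabular}
\end{center}
The constants $\kappa$ and $\theta$ are explicit. The second row needs neither exact solvability nor any regularity of the limit shape, and its proof is self-contained. The last two rows use known results on the inverse-gamma polymer, which we state where they are needed.

The paper is organised as follows. Section~\ref{s.model} introduces the killed process, and Section~\ref{s.main} contains the travelling wave equation and the main results. In Section~\ref{s.mot} we describe related work and the origin of the new exponents. Section~\ref{s.suff} provides a criterion for survival. Sections~\ref{s.fail} and~\ref{s.unique} prove the results for general environments, and the last two sections treat the inverse-gamma model.

Throughout, $\N_0:=\N\cup\{0\}$, and $\psi:=\Gamma'/\Gamma$ is the digamma function. The letter $C$ denotes positive finite constants that may change from line to line. An event holds \emph{with high probability} if its probability tends to $1$.

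\section{Fragmentation chains with killing in a random environment}\label{s.model}

Fix $d\in\N$ and a probability vector $(p_0,\dots,p_d)$ with positive entries. A \emph{site} is a pair $z=(n,k)\in\N_0\times\Z$. We call $t(z):=n$ its generation and $k$ its level, and we set $o:=(0,0)$. The \emph{environment} is an i.i.d.\ family $\omega=(\omega_z)$ of probability measures on $\N_0$, with law $\PP$ and shifts $(\tau_z\omega)_{z'}:=\omega_{z+z'}$. Let $G_z$ be the generating function of $\omega_z$ and let $m_z$ be its mean. We always assume that, for some constants $\lambda\in(0,1]$ and $K<\infty$,
\begin{equation}\label{e.A}
m_o\text{ is not a.s.\ constant},\qquad \E(m_o^\lambda+m_o^{-\lambda})<\infty,\qquad G_o''(1)\le Km_o^2\quad\text{a.s.}
\end{equation}

The process starts with one fragment at $o$. Given $\omega$, fragments evolve independently. A fragment at $z=(n,k)$ is replaced by a number of pieces with law $\omega_z$, and each piece is independently placed at $(n+1,k+j)$ with probability $p_j$. We write $P^\omega$ for this \emph{quenched} law. Its average over $\omega$ is the \emph{annealed} law.

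For $c>0$ and $x\in\R$ we kill every fragment whose site $(n,k)$ satisfies $k>x+cn$. Let $\zeta^x$ be the first generation without living fragments and set
\[
q_n(x,c):=P^\omega(\zeta^x>n),\qquad q(x,c):=P^\omega(\zeta^x=\infty),\qquad\varphi(\omega,x):=1-q(x,c).
\]
The value $x=\infty$ refers to the process without killing.

A \emph{path} is a sequence of sites $z_0,\dots,z_n$ with increments $(1,j_0),\dots,(1,j_{n-1})$, where $0\le j_i\le d$. Its weight is $\prod_{i<n}m_{z_i}p_{j_i}$. For a set $D$ of sites let $M^D(z,z')$ be the total weight of the paths from $z$ to $z'$ inside $D$. We omit $D$ if there is no restriction. Thus $M^D(z,z')$ is the quenched mean number of descendants at $z'$ of a fragment at $z$ whose line of descent stays in $D$. It is also the partition function of a directed polymer.

For rational $v\in[0,d]$ define
\[
g(v):=\sup\Big\{\frac1n\,\E\ln M(o,(n,vn)):n\in\N,\ vn\in\Z\Big\}.
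\]
This is finite, because $\E[M(o,(n,k))^\lambda]\le((d+1)\E m_o^\lambda)^n$. The inequality $M(z,z'')\ge M(z,z')M(z',z'')$ shows that $g$ is concave, so it extends continuously to $(0,d)$. Our last standing assumption ensures that there is a phase transition:
\begin{equation}\label{e.B}
g(v_1)<0<g(v_2)\qquad\text{for some }0<v_1<v_2<d.
\end{equation}
Let $c^*$ be the zero of $g$ in $(v_1,v_2)$ and let $\theta>0$ be the right derivative of $g$ at $c^*$. We define the \emph{height} of $z=(n,k)$ and a normalised partition function by
\begin{equation}\label{e.Z}
h(z):=c^*n-k,\qquad Z^D(z,z'):=M^D(z,z')\,e^{\theta(h(z')-h(z))}.
\end{equation}
By concavity $g(v)\le\theta(v-c^*)$, and hence
\begin{equation}\label{e.neg}
\E\ln Z(z,z')\le0\qquad\text{for all }z,z'.
\end{equation}
For $c=c^*+\eps$ a fragment at $z$ is killed if and only if $h(z)<-x-\eps t(z)$.

\begin{remark}
Suppose that there are never more than $b$ pieces, and give a fragment at $(n,k)$ the size $b^{-n}e^{-k}$. Then the process is a dissipative fragmentation chain in which fragments smaller than $e^{-(x+(c+\ln b)n)}$ are killed. This is the discrete-time version of the killing in \cite{KK,Kno}. For example, (\ref{e.A}) and (\ref{e.B}) hold if $p_0<1/3$ and a coin tossed at each site decides whether the fragments there split into two or into three pieces. With unbounded offspring numbers the process is a branching random walk, and we keep the word fragment for its particles.
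\end{remark}

\section{The one-sided FKPP equation in a random environment}\label{s.main}

\subsection{Set-up}

In a random medium a travelling wave is a profile that is stationary in the moving frame.

\begin{definition}
A \emph{one-sided FKPP travelling wave} with speed $c>0$ is a measurable function $f(\omega,x)\in[0,1]$, nonincreasing in $x$ and equal to $1$ for $x<0$, such that for $\PP$-a.e.\ $\omega$
\begin{equation}\label{e.FKPP}
f(\omega,x)=G_o\Big(\sum_{j=0}^dp_j\,f(\tau_{(1,j)}\omega,\,x+c-j)\Big)\qquad\text{for all }x\ge0,
\end{equation}
and such that $\PP(f(\cdot,x)<1)>0$ for some $x$.
\end{definition}

Our sharp results concern the following family of environments.

\begin{definition}
Let $\alpha>0$. In the \emph{inverse-gamma model} we have $d=1$, $p_1>p_0$ and
\[
m_z=\frac{w_z}{\sqrt{p_0p_1}},\qquad w_z:=\frac{e^{\psi(\alpha)}}{\Gamma_z},
\]
where the $\Gamma_z$ are gamma distributed with shape $2\alpha$ and rate $1$. The offspring laws are arbitrary subject to (\ref{e.A}); they may for instance be Poisson or geometric.
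\end{definition}

In this model the weight of a path from $o$ to $(n,k)$ is $(p_1/p_0)^{k-n/2}\prod_{i<n}w_{z_i}$. By Sepp\"al\"ainen's formula for the free energy \cite{Sep}, the function $g(v)-(v-\frac12)\ln(p_1/p_0)$ is smooth and symmetric about $\frac12$, and it vanishes there. Hence (\ref{e.B}) holds, with
\[
c^*=\frac12\qquad\text{and}\qquad\theta=\ln\frac{p_1}{p_0},
\]
and $Z$ is the partition function with site weights $w_z$. We set
\[
\kappa:=-\frac{3\,\psi''(\alpha)}{8\,\psi'(\alpha)}>0.
\]

\subsection{Main results}

The first result is the counterpart of the main theorem of \cite{Kno}. We prove it in Section~\ref{s.unique}.

\begin{theorem}\label{t.wave}
If $c\le c^*$, then there is no one-sided FKPP travelling wave with speed $c$. If $c>c^*$, then $\varphi$ is such a wave, and every such wave $f$ satisfies $f(\cdot,x)=\varphi(\cdot,x)<1$ a.s.\ for each $x\ge0$. In this case $\varphi(\cdot,x)$ converges a.s., as $x\to\infty$, to the extinction probability of the process without killing.
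\end{theorem}

The second result says that the classical critical behaviour is destroyed by any amount of disorder. It uses only (\ref{e.A}) and (\ref{e.B}), and its proof is given in Section~\ref{s.fail}.

\begin{theorem}\label{t.fail}
For every $x\ge0$ we have, in $\PP$-probability,
\[
\lim_{n\to\infty}n^{-1/3}\ln q_n(x,c^*)=-\infty\qquad\text{and}\qquad\lim_{\eps\downarrow0}\eps^{1/2}\ln q(x,c^*+\eps)=-\infty.
\]
\end{theorem}

The remaining results, proved in Section~\ref{s.asym}, identify the new behaviour.

\begin{theorem}\label{t.quenched}
In the inverse-gamma model, for all $x,y\ge0$ we have $\PP$-almost surely
\begin{align*}
\lim_{n\to\infty}\frac1{\sqrt n}\ln q_n\big(x+y\sqrt n,\,c^*\big)&=-\big(\sqrt{2\kappa\theta}-\theta y\big)^+,\\
\lim_{\eps\downarrow0}\;\eps\ln q\big(x+y/\eps,\,c^*+\eps\big)&=-(\kappa-\theta y)^+.
\end{align*}
\end{theorem}

The averaged survival probability is much larger, since it is dominated by rare environments.

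\begin{theorem}\label{t.annealed}
In the inverse-gamma model, for every $x\ge0$ there is a constant $C$ such that, for all large $n$ and all small $\eps>0$,
\[
e^{-Cn^{1/4}}\le\E\,q_n(x,c^*)\le e^{-n^{1/4}/C}\qquad\text{and}\qquad e^{-C/\sqrt\eps}\le\E\,q(x,c^*+\eps)\le e^{-1/(C\sqrt\eps)}.
\]
\end{theorem}

There is also a consequence for the process without killing. Its \emph{consistent maximal displacement} $\Delta_n$ is the least $x\ge0$ such that some line of descent has height at least $-x$ in all generations up to $n$.

\begin{corollary}\label{c.cmd}
In the inverse-gamma model, $\Delta_n/\sqrt n\to\sqrt{2\kappa/\theta}$ almost surely on the event that the process without killing survives.
\end{corollary}

We expect the exponents in Theorems~\ref{t.quenched} and~\ref{t.annealed} to hold for all environments satisfying (\ref{e.A}) and (\ref{e.B}), but we do not prove this. Nor do we determine the constants in Theorem~\ref{t.annealed}.

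\section{Motivation -- The homogeneous case and directed polymers}\label{s.mot}

For branching Brownian motion, one-sided travelling waves were identified with extinction probabilities by Harris, Harris and Kyprianou \cite{HHK}. The corresponding results for fragmentations are due to Knobloch and Kyprianou \cite{KK} and Knobloch \cite{Kno}. Our proof of uniqueness adapts the product martingale used in these papers.

Kesten's estimate \cite{Kes} at the critical speed was extended to branching random walks by A\"id\'ekon and Jaffuel \cite{AJ}. In the Brownian case it was sharpened to an asymptotic equivalent by Maillard and Schweinsberg \cite{MS}. The near-critical law was predicted by Derrida and Simon \cite{DS} and proved by Gantert, Hu and Shi \cite{GHS}, with refinements in \cite{BG,BBS}. That $\Delta_n$ grows like $n^{1/3}$ was shown in \cite{FZ,FHS}. Lv and Hong \cite{LH1,LH2} studied environments that depend on time only. With a barrier that follows the random centring, they recover the same exponents.

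Branching random walks in a space-time environment were linked to directed polymers in \cite{BGK}. Without a barrier, survival is decided by the sign of the free energy, see Comets and Yoshida \cite{CY} and Garet and Marchand \cite{GM}. We know of no earlier result on the critical behaviour of the barrier problem in such an environment.

Let us explain informally where the exponents come from. Following the cutoff picture of Brunet and Derrida \cite{BD}, one confines the fragments to a strip of width $L$ along the killing line. Reaching the far side of the strip has probability about $e^{-\theta L}$, and the confinement lowers the growth rate by some amount $r(L)$. At speed $c^*+\eps$ the relevant width solves $r(L)=\theta\eps$. At speed $c^*$ it depends on the remaining time and solves $\theta L'=r(L)$. In the homogeneous case $r(L)\asymp L^{-2}$, which gives the first row of our table.

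In a random environment the confinement also prevents lines of descent from reaching favourable regions. The physics literature on the Kardar-Parisi-Zhang class predicts a cost of order $L^{-1}$ with a universal amplitude, see Krug and Meakin \cite{KM} and Krug and Tang \cite{KT}. With $r(L)=\kappa/L$ one arrives at Theorem~\ref{t.quenched}. Moreover, over a time $L^{3/2}$ the free energy in the strip fluctuates by $L^{1/2}$. Hence about $L^{1/2}$ favourable periods in a row make up for the factor $e^{-\theta L}$, which suggests Theorem~\ref{t.annealed}.

For general environments no such estimates are available, and we argue in two steps. First, a tube of width $L$ in the critical direction offers a gain of only $o(L)$, because otherwise a path that visits many disjoint tubes would beat the free energy. Second, over a time of order $L^3$, a change of the environment with bounded statistical cost adds a large multiple of $L$. The comparison of disjoint tubes is in the spirit of Licea, Newman and Piza \cite{LNP}, and the perturbation is of the kind used by Chatterjee \cite{Cha} to bound fluctuations from below.

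\section{A sufficiency criterion for survival}\label{s.suff}

All our lower bounds come from the following second moment estimate.

\begin{lemma}\label{l.second}
Let $o=z_0,z_1,\dots,z_J$ be sites with $T_j:=t(z_{j+1})-t(z_j)>0$. Let $D_0,\dots,D_{J-1}$ be sets of sites such that no path from $z_j$ to $z_{j+1}$ inside $D_j$ meets the killing region. Assume that $M_j:=M^{D_j}(z_j,z_{j+1})>0$ and set
\[
R_j:=\max\big\{M^{D_j}(z,z_{j+1}):t(z_j)\le t(z)<t(z_{j+1})\big\}.
\]
Then
\begin{equation}\label{e.second}
\frac1{q_{t(z_J)}(x,c)}\le\frac1{M_0\cdots M_{J-1}}+K\sum_{j<J}\frac{T_jR_j}{M_0\cdots M_j}.
\end{equation}
\end{lemma}

\begin{proof}
Call a path from $o$ to $z_J$ admissible if, for each $j$, it runs from $z_j$ to $z_{j+1}$ inside $D_j$. Let $\mathcal N_J$ be the number of fragments at $z_J$ with an admissible line of descent. All of them are alive, and $E^\omega\mathcal N_J=M_0\cdots M_{J-1}$.

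For a site $z$ on an admissible path let $U^-(z)$ and $U^+(z)$ be the total weights of the admissible segments from $o$ to $z$ and from $z$ to $z_J$. We sort pairs of distinct fragments by the site of their last common ancestor. This gives
\[
E^\omega[\mathcal N_J(\mathcal N_J-1)]=\sum_{z\ne z_J}U^-(z)\,G_z''(1)\Big(\frac{U^+(z)}{m_z}\Big)^2\le K\sum_{z\ne z_J}U^-(z)U^+(z)^2.
\]
In each generation the products $U^-(z)U^+(z)$ add up to $E^\omega\mathcal N_J$. If $t(z_j)\le t(z)<t(z_{j+1})$, then $U^+(z)\le R_jM_{j+1}\cdots M_{J-1}$. Hence $E^\omega[\mathcal N_J^2]/(E^\omega\mathcal N_J)^2$ is at most the right-hand side of (\ref{e.second}). The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\begin{proposition}\label{p.survive}
If $c>c^*$, then $q(0,c)>0$ almost surely.
\end{proposition}

\begin{proof}
Choose a rational $v\in(c^*,c)$ with $g(v)>0$, and $b\in\N$ with $vb\in\Z$ and $\E\ln M(o,(b,vb))>0$. Apply Lemma~\ref{l.second} with $z_j=(jb,jvb)$, $x=db$ and no restriction on the paths. The pairs $(\ln M_j,\ln R_j)$ are i.i.d.\ and integrable. By the law of large numbers the right-hand side of (\ref{e.second}) is a.s.\ bounded in $J$, so $q(db,c)>0$ almost surely.

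Now let $x=0$ and $n\ge db/c$. With positive $P^\omega$-probability some line of descent stays at level $0$ up to generation $n$. It then remains to apply the first step to $\tau_{(n,0)}\omega$.
\end{proof}

\section{Failure of the classical critical behaviour}\label{s.fail}

The aim of this section is to prove Theorem~\ref{t.fail}. We begin with a standard concentration bound.

\begin{lemma}\label{l.conc}
Let $(\tilde m_z)$ be i.i.d.\ with $\E(\tilde m_o^\lambda+\tilde m_o^{-\lambda})<\infty$. Let $F=\ln\sum_\pi b_\pi\prod_{i<n}\tilde m_{\pi_i}$, where the sum runs over a nonempty family of paths of length $n$ from $o$ and the $b_\pi>0$ are deterministic. Then $\|F-\E F\|_r\le C\sqrt n\ln(n+1)$ for $r\ge2$, where $C$ depends only on $r$, $d$ and the law of $\tilde m_o$.
\end{lemma}

\begin{proof}
Resample the weights of one generation. This changes $F$ by at most the largest value of $|\ln\tilde m_z-\ln\tilde m_z'|$ over at most $dn+1$ sites, and this maximum has $L^r$-norm at most $C\ln(n+1)$. The claim follows from Burkholder's inequality for the martingale that reveals one generation at a time.
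\end{proof}

For real $L\ge d$ consider the tube $\mathcal S_L:=\{z:|h(z)|\le L\}$. The largest gain available in it is
\[
X_L:=\max\big\{\ln Z^{\mathcal S_L}(o,z):t(z)\le L^4\big\}\ge0.
\]

\begin{proposition}\label{p.nogain}
We have $\E X_L=o(L)$ as $L\to\infty$.
\end{proposition}

\begin{proof}
In the first part we find a cheap way of moving to a fresh tube. In the second part we collect the gains of many tubes and compare the result with (\ref{e.neg}).

\underline{Part I} Fix $\eta>0$. Since $\theta$ is the right derivative of $g$ at its zero $c^*$, there is a rational $v>c^*$ with $g(v)>(\theta-\eta)(v-c^*)$. By the definition of $g$ there is therefore a site $\mathbf e=(b,vb)$ with
\[
h(\mathbf e)<0\qquad\text{and}\qquad\E\ln Z(o,\mathbf e)\ge-\eta|h(\mathbf e)|.
\]
Let $r:=\lceil4L/|h(\mathbf e)|\rceil$ and define
\[
W(z):=\sum_{i<r}\ln Z(z+i\mathbf e,\,z+(i+1)\mathbf e),\qquad W_L:=\min\{W(z):z\in\mathcal S_L,\ t(z)\le L^4\}.
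\]
Each $W(z)$ is a sum of $O(L)$ i.i.d.\ terms with finite moments. For large $L$ its mean is at least $-5\eta L$, and $\|W(z)-\E W(z)\|_{20}=O(L^{1/2})$. The minimum runs over $O(L^5)$ sites. Hence, for large $L$,
\begin{equation}\label{e.W}
\E W_L\ge-5\eta L-O(L^{3/4})\ge-6\eta L.
\end{equation}

\underline{Part II} Fix a large $L>db$. Let $z^*(\omega)$ be the lexicographically first site at which $X_L$ is attained. It depends only on the environment in $\mathcal S_L$. Define
\[
z_0:=o,\qquad z_{i+1}:=z_i+z^*(\tau_{z_i}\omega)+r\mathbf e.
\]
Concatenating paths, we obtain for every $I\in\N$
\begin{equation}\label{e.concat}
\ln Z(o,z_I)\ge\sum_{i<I}(X_L+W_L)(\tau_{z_i}\omega).
\end{equation}
We always have $h(z_{i+1})\le h(z_i)-3L$. The event $\{z_i=z\}$ is decided by the tubes around $z_0,\dots,z_{i-1}$, so it depends only on sites of height at least $h(z)+2L$. On the other hand, $(X_L+W_L)(\tau_z\omega)$ depends only on sites of height at most $h(z)+L+db$. These two sets of sites are disjoint. Consequently each term on the right of (\ref{e.concat}) has mean $\E X_L+\E W_L$.

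With $L$ fixed, $z_I$ is one of $O(I^2)$ sites that can be reached from $o$ in $O(I)$ steps. By (\ref{e.neg}) and Lemma~\ref{l.conc} with eighth moments,
\[
\E\ln Z(o,z_I)\le O(I^{1/4}\cdot I^{1/2}\ln I)=o(I).
\]
Letting $I\to\infty$ we get $\E X_L+\E W_L\le0$. In view of (\ref{e.W}) this gives $\E X_L\le6\eta L$.
\end{proof}

The next result is the only place where we use that $m_o$ is random.

\begin{proposition}\label{p.loss}
Let $a>0$, $T:=\lfloor aL^3\rfloor$ and $F_L:=\ln\sum_{t(z)=T}Z^{\mathcal S_L}(o,z)$. Then $F_L/L\to-\infty$ in probability as $L\to\infty$.
\end{proposition}

\begin{proof}
Choose $0<\beta_1<\beta_2$ with $\PP(m_o\le\beta_1)>0$ and $\PP(m_o\ge\beta_2)>0$. If $m_o$ is unbounded, we also require $\PP(m_o>\beta_1)\le(4d+4)^{-2}$. Call $z$ \emph{low} if $m_z\le\beta_1$. Let $D:=\{z\in\mathcal S_L:t(z)<T\}$. Sample a path proportionally to its contribution to $e^{F_L}$ and let $\mu(z)$ be the probability that it visits $z$. Then $\sum_{z\in D}\mu(z)=T$.

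\underline{Part I} We show that there is $\delta>0$ such that, with high probability,
\begin{equation}\label{e.H}
H:=\sum_{z\in D\text{ low}}\mu(z)\ge\delta T.
\end{equation}
Suppose first that $m_o$ is unbounded. The probability that some path from $o$ has at least $T/2$ sites in $D$ that are not low is at most $(d+1)^T2^T(4d+4)^{-T}=2^{-T}$. Thus (\ref{e.H}) holds with $\delta=\frac12$.

Now suppose that $m_o\le\bar m$ for some $\bar m\ge1$. For $s\in[-1,0]$ multiply the weights of all low sites by $e^s$. Denote the new weights by $\tilde m_z$, and the new values of $F_L$ and $\mu$ by $F(s)$ and $\mu_s$. The function $F$ is convex with $F'(s)=\sum_{z\in D\text{ low}}\mu_s(z)$, so $H\ge F(0)-F(-1)$.

For $z\in D$ we can write $\mu_s(z)=\tilde m_z\nu/(\tilde m_z\nu+1-\nu)$, where $\nu\in[0,1]$ is independent of $m_z$. Hence $\nu\min(\tilde m_z,1)\le\mu_s(z)\le\nu\bar m$, and therefore
\[
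\E[\mu_s(z);\,z\text{ low}]\ge2\delta\,\E\mu_s(z),\qquad\text{where}\quad2\delta:=\bar m^{-1}\E[\min(m_o/e,1);\,o\text{ low}].
\]
Summing over $z$ and integrating over $s$ gives $\E[F(0)-F(-1)]\ge2\delta T$. Now (\ref{e.H}) follows from Lemma~\ref{l.conc}, applied to $F(0)$ and to $F(-1)$.

\underline{Part II} Fix $B>0$ and let $\rho:=B/L^2$. Select each low site of $D$ independently with probability $\rho$. Replace the weight of each selected site by an independent copy of $m_o$ conditioned on $m_o\ge\beta_2$. Let $\widehat F_L$ be the resulting value of $F_L$. By Jensen's inequality,
\[
\widehat F_L-F_L\ge\ln(\beta_2/\beta_1)\sum_{z\text{ selected}}\mu(z).
\]
Given $\omega$, the sum has mean $\rho H$ and variance at most $\rho H$. Since $\rho T\sim aBL$, it follows from (\ref{e.H}) and Chebyshev's inequality that, with high probability,
\begin{equation}\label{e.up}
\widehat F_L-F_L\ge\delta'BL,
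\end{equation}
where $\delta'>0$ does not depend on $B$.

The new weights on $D$ are i.i.d., and each has density $1+O(\rho)$ with respect to the old law. Their joint density thus has second moment at most $(1+C\rho^2)^{|D|}$. This is bounded in $L$, because $|D|=O(L^4)$.

For large $L$ we have $F_L\le X_L+\ln(2L+1)$, so Proposition~\ref{p.nogain} gives $\PP(F_L>L)\to0$. By the Cauchy-Schwarz inequality the probability of $\{\widehat F_L>L\}$ tends to $0$ as well. Together with (\ref{e.up}) this shows that $F_L\le(1-\delta'B)L$ with high probability. Since $B$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fail}]
Fix $a>0$ and let $T=\lfloor aL^3\rfloor$. Let $Q_L$ be the quenched probability that some line of descent has height at least $-L$ up to generation $T$. Such a line either stays in $\mathcal S_L$ up to generation $T$, or it reaches a height in $(L-d,L]$ before generation $T$ without having left $\mathcal S_L$. Taking first moments and using (\ref{e.Z}), we get for large $L$
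\[
Q_L\le e^{F_L+\theta L}+dT\,e^{X_L-\theta(L-d)}.
\]
By Propositions~\ref{p.nogain} and~\ref{p.loss} we have $Q_L\le e^{-\theta L/2}$ with high probability.

For $L=(n/a)^{1/3}\ge x$ we have $q_n(x,c^*)\le Q_L$. For $L=(2a\eps)^{-1/2}\ge2x$ we have $x+\eps T\le L$, and hence $q(x,c^*+\eps)\le Q_L$. As $a$ may be taken arbitrarily small, both assertions follow.
\end{proof}

\section{Existence and uniqueness of one-sided travelling waves}\label{s.unique}

\begin{proof}[Proof of Theorem~\ref{t.wave}]
The first part settles existence and nonexistence, and the second part proves uniqueness.

\underline{Part I} By the branching property $\varphi$ solves (\ref{e.FKPP}). For $c>c^*$ it is therefore a travelling wave, by Proposition~\ref{p.survive}, and $\varphi(\cdot,x)<1$ a.s.\ for $x\ge0$.

Let $f$ be any travelling wave with speed $c$. Set $f(\omega,\infty):=\lim_{x\to\infty}f(\omega,x)$, so that (\ref{e.FKPP}) also holds for $x=\infty$. For $x\in[0,\infty]$ define
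\[
Y_n:=\prod f(\tau_{(n,k)}\omega,\,x+cn-k),
\]
with one factor for each living fragment of generation $n$, where $k$ is its level. By (\ref{e.FKPP}) this is a bounded $P^\omega$-martingale. It starts at $f(\omega,x)$ and equals $1$ from time $\zeta^x$ on. Hence
\begin{equation}\label{e.min}
f(\cdot,x)\ge\varphi(\cdot,x)\quad\text{a.s.}
\end{equation}
If $c\le c^*$, then Theorem~\ref{t.fail} gives $\varphi(\cdot,x)=1$ a.s.\ for every finite $x$. Then (\ref{e.min}) contradicts the definition of a wave.

\underline{Part II} Let $c>c^*$. We first claim that $f(\cdot,0)<1$ almost surely. Choose $x_0$ with $\PP(f(\cdot,x_0)<1)>0$. Since $\tau_{(1,0)}$ is ergodic, there is a.s.\ some $n\ge x_0/c$ with $f(\tau_{(n,0)}\omega,cn)\le f(\tau_{(n,0)}\omega,x_0)<1$. Recall that $p_0>0$ and that $G_z(s)<1$ for $s<1$. Applying (\ref{e.FKPP}) $n$ times now gives the claim.

Let $\sigma_r$ be the first generation with at least $r$ living fragments. By (\ref{e.B}) a fragment has two or more pieces with positive annealed probability. Thus, whatever the past, a living fragment has a fixed positive annealed probability of having at least $r$ descendants at its own level $r$ generations later. It follows that $\min(\sigma_r,\zeta^x)<\infty$ almost surely. Optional stopping gives
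\[
f(\omega,x)\le\varphi(\omega,x)+E^\omega[Y_{\sigma_r};\,\sigma_r<\infty].
\]
On $\{\sigma_r=n\}$ let $z_1,\dots,z_r$ be the sites of $r$ living fragments of generation $n$. Then $Y_n\le\prod_if(\tau_{z_i}\omega,0)$. Under the annealed law the environment from generation $n$ on is independent of the process up to generation $n$. H\"older's inequality therefore yields
\begin{equation}\label{e.holder}
\E f(\cdot,x)\le\E\varphi(\cdot,x)+\E[f(\cdot,0)^r].
\end{equation}
The last term vanishes as $r\to\infty$. With (\ref{e.min}) we conclude that $f(\cdot,x)=\varphi(\cdot,x)$ almost surely. The case $x=\infty$ is the final assertion of the theorem.
\end{proof}

\section{The inverse-gamma polymer in a strip}\label{s.strip}

From now on we consider the inverse-gamma model. We write $[n,y]$ for the site with generation $n$ and height $y$. The height of a path changes by $\pm\frac12$ in each step, and it is an integer in even generations.

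For even $n$ and $y\in\Z$ let $Z^{\rm in}_n(y)$ be the contribution to $Z(o,[n,y])$ of the paths whose height stays within $\frac14n^{2/3}$ of the straight segment. We use the following weak forms of the moderate deviation estimates of Basu, Sepp\"al\"ainen and Shen for the free and the constrained polymer.

\begin{proposition}[Section~3.3 of \cite{BSS}]\label{p.BSS}
There are constants $C$ and $n_0$ such that, for all even $n\ge n_0$, all integers $|y|\le n^{2/3}$ and all $s\ge0$,
\begin{align}
\PP\big(\ln Z(o,[n,0])\ge sn^{1/3}\big)&\le Ce^{-s/C},\label{e.B1}\\
\PP\big(\ln Z^{\rm in}_n(y)\le-sn^{1/3}\big)&\le Ce^{-s/C},\label{e.B2}\\
\PP\big(\ln Z^{\rm in}_n(0)\ge n^{1/3}\big)&\ge1/C.\label{e.B3}
\end{align}
\end{proposition}

After enlarging $C$, the bound (\ref{e.B1}) holds for all even $n\ge2$. It also controls arbitrary end points. Indeed, $Z(o,[n,y])$ and $Z([n,y],[2n,0])$ are i.i.d., and their product is at most $Z(o,[2n,0])$. Hence $\PP(\ln Z(o,[n,y])\ge s)^2\le\PP(\ln Z(o,[2n,0])\ge2s)$. Let $D$ be a finite set of sites whose generations differ by at most $T$. A union bound gives
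\begin{equation}\label{e.V}
\PP(V(D)\ge s)\le C|D|^2e^{-s/(CT^{1/3})},\qquad\text{where}\quad V(D):=\max_{z,z'\in D}\ln Z^D(z,z').
\end{equation}

For $L\in\N$, even $T$ and $y,y'\in\{0,\dots,L\}$ let $Z^L_T(y,y')$ be the partition function from $[0,y]$ to $[T,y']$ inside the strip $\{0\le h\le L\}$. Set
\[
A^L_T:=\ln\sum_{y,y'}Z^L_T(y,y').
\]
By the subadditive ergodic theorem $A^L_T/T$ converges a.s.\ and in mean to a constant $\gamma_L$. Subadditivity of $A^L_T$ and superadditivity of $\ln Z^L_T(0,0)$ give
\begin{equation}\label{e.subsuper}
\E\ln Z^L_T(0,0)\le T\gamma_L\le\E A^L_T.
\end{equation}
We first compute $\gamma_L$. The analogous computation for the open KPZ equation appears in \cite{Bar}.

\begin{proposition}\label{p.gamma}
We have $L\gamma_L\to-\kappa$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Let $N=2L$. In the coordinates $(i,j)=(n-k,k)$ our strip is $\{j\le i\le j+N\}$. With the weights $\varpi=1/\Gamma$ this is the model of Barraquand, Corwin and Yang \cite{BCY} with both boundary parameters equal to $\alpha$. Its free energy $\mathcal H$ satisfies
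\[
e^{\mathcal H(i,j)}=\varpi_{i,j}\big(e^{\mathcal H(i-1,j)}+e^{\mathcal H(i,j-1)}\big),
\]
where terms outside the strip are omitted.

For $\xi,\xi'\in\R^N$, with partial sums $S_j,S'_j$ and $S_0=0$, consider the function
\begin{equation}\label{e.density}
\Big(\sum_{j=1}^Ne^{S'_j-S_{j-1}}\Big)^{-2\alpha}e^{-\alpha(S_N-S'_N)}\prod_{j=1}^N\exp\big(-\alpha_j(\xi_j+\xi'_j)-e^{-\xi_j}-e^{-\xi'_j}\big),
\end{equation}
and let $\mathcal Z(\alpha_1,\dots,\alpha_N)$ be its integral over $\R^{2N}$. We need two known facts. First, let $(\xi,\xi')$ have density proportional to (\ref{e.density}) with all $\alpha_j=\alpha$, and take $\mathcal H(i,0)=S_i$ as an independent initial condition. Then the Markov chain $(\mathcal H(j+i,j)-\mathcal H(j,j))_{0\le i\le N}$, indexed by $j$, is stationary \cite[Theorem~1.6]{BCY}. Second, Barraquand's formula \cite{Bar} for the normalisation of the two-layer Whittaker process states that, for positive $\alpha_j$,
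\begin{equation}\label{e.norm}
\mathcal Z(\alpha_1,\dots,\alpha_N)=\frac1{2\pi\Gamma(2\alpha)}\int_0^\infty\frac{|\Gamma(\alpha+\mathrm is)|^4}{|\Gamma(2\mathrm is)|^2}\prod_{j=1}^N|\Gamma(\alpha_j+\mathrm is)|^2\dd s.
\end{equation}

When all $\alpha_j=\alpha$, the variable $\xi'_1$ enters (\ref{e.density}) only through the factor $\exp(-2\alpha\xi'_1-e^{-\xi'_1})$. So it has the law of $\ln\varpi$. By (\ref{e.norm}) the sum $\xi_1+\xi_1'$ has a finite Laplace transform near $0$. At the boundary the recursion reads
\[
\mathcal H(j+1,j+1)-\mathcal H(j,j)=\ln\varpi_{j+1,j+1}+\big(\mathcal H(j+1,j)-\mathcal H(j,j)\big).
\]
These increments form a stationary sequence with mean $\E(\xi_1+\xi'_1)=-\partial_{\alpha_1}\ln\mathcal Z(\alpha,\dots,\alpha)$.

Any two heights in the strip can be joined in $2L$ steps, so the sequence $\mathcal H(j,j)+2j\psi(\alpha)-A^L_{2j}$ is tight. The ergodic theorem thus gives $2\gamma_L=2\psi(\alpha)-\partial_{\alpha_1}\ln\mathcal Z(\alpha,\dots,\alpha)$. By (\ref{e.norm}) this means that
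\[
\gamma_L=\int_0^\infty\big(\psi(\alpha)-\operatorname{Re}\psi(\alpha+\mathrm is)\big)\,\nu_L(\mathrm ds),
\]
where $\nu_L$ is the probability measure with density proportional to $s\sinh(2\pi s)\,|\Gamma(\alpha+\mathrm is)|^{4L+4}$.

The function $|\Gamma(\alpha+\mathrm is)|$ is strictly decreasing in $s>0$ and decays like $e^{-\pi s/2}$, up to a power of $s$. Near $0$ we have
\[
|\Gamma(\alpha+\mathrm is)|^2=\Gamma(\alpha)^2e^{-\psi'(\alpha)s^2+O(s^4)},\qquad\psi(\alpha)-\operatorname{Re}\psi(\alpha+\mathrm is)=\tfrac12\psi''(\alpha)s^2+O(s^4).
\]
Laplace's method therefore yields
\[
\gamma_L\sim\frac{\psi''(\alpha)}2\cdot\frac{\int_0^\infty s^4e^{-2L\psi'(\alpha)s^2}\dd s}{\int_0^\infty s^2e^{-2L\psi'(\alpha)s^2}\dd s}=\frac{3\psi''(\alpha)}{8\psi'(\alpha)L}.\qedhere
\]
\end{proof}

The next lemma shows that this growth rate is already visible after a time of order $L^{3/2}$, for all end points. We use the norm $\|Y\|_*:=\inf\{s>0:\E e^{|Y|/s}\le2\}$.

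\begin{lemma}\label{l.block}
There is a constant $C$, and for every $\Lambda\ge9$ a constant $C_\Lambda$, such that the following holds for all large $L$ and all even $T\in[9L^{3/2},\Lambda L^{3/2}]$. If $Y$ is $A^L_T$ or one of the variables $\ln Z^L_T(y,y')$, then
\[
\|Y\|_*\le C_\Lambda\sqrt L\qquad\text{and}\qquad|\E Y-T\gamma_L|\le C\sqrt L.
\]
\end{lemma}

\begin{proof}
\underline{Part I} We show that
\begin{equation}\label{e.lower}
\big\|(\ln Z^L_T(y,y'))^-\big\|_*\le C_\Lambda\sqrt L\qquad\text{for even }T\in[4L^{3/2},\Lambda L^{3/2}].
\end{equation}
By a \emph{move of order $r$} we mean a translate of $Z^{\rm in}_n(y'')$ with $n\in[r^{3/2},2r^{3/2}]$ even and $|y''|\le r$. Its paths stay within $r/2$ of the straight segment. By (\ref{e.B2}) there is an integer $r_0$ such that, for $r\ge r_0$, the negative part of its logarithm has norm at most $C\sqrt r$.

Starting from $y$, we follow one fixed path, if necessary, until the distance to the nearer side of the strip is $r_0$. Whenever this distance is $r$, we double it by a move of order $r$, and we shorten the last displacement so as to arrive at height $\lfloor L/2\rfloor$. These moves stay in the strip. Summing geometric series, we see that they take time at most $\frac32L^{3/2}$ and that their norms add up to at most $C\sqrt L$.

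We use the same construction backwards to go from height $\lfloor L/2\rfloor$ to $[T,y']$. The time left in between is even and at least $L^{3/2}$. It can be filled with at most $3\Lambda$ moves of order $L/2$ without displacement. The triangle inequality gives (\ref{e.lower}).

\underline{Part II} We extend the best pair of end points to a fixed pair, a device familiar from last passage percolation \cite{BSSly}. Let $T_0:=2\lceil2L^{3/2}\rceil$. For even $T'>0$ cut the time interval $[0,T'+2T_0]$ into pieces of lengths $T_0$, $T'$ and $T_0$. Let $A$ be the copy of $A^L_{T'}$ that belongs to the middle piece. Route the paths through the pair of end points with the largest partition function in that piece. This gives
\begin{equation}\label{e.extend}
\ln Z^L_{T'+2T_0}(y,y')\ge A-2\ln(L+1)-\chi,
\end{equation}
where $\chi$ is the sum of the negative parts of the logarithms of the two outer partition functions. The outer pieces are independent of the middle one. So (\ref{e.lower}) yields $\|\chi\|_*\le C\sqrt L$, with $C$ independent of $T'$.

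Take $T'=T$ and $y=y'=0$ in (\ref{e.extend}). Then (\ref{e.B1}) gives $\|(A^L_T)^+\|_*\le C_\Lambda\sqrt L$. Since $\ln Z^L_T(y,y')\le A^L_T$, this and (\ref{e.lower}) prove the first assertion.

By Proposition~\ref{p.gamma} we have $T_0\gamma_L=O(\sqrt L)$. The same choice in (\ref{e.extend}), combined with (\ref{e.subsuper}), gives $\E A^L_T\le T\gamma_L+C\sqrt L$. The choice $T'=T-2T_0$ gives $\E\ln Z^L_T(y,y')\ge T\gamma_L-C\sqrt L$. This proves the second assertion.
\end{proof}

We now join strips of varying width and position. Let $T$ be even. A \emph{corridor} consists of a finite or infinite sequence of intervals $I_0,I_1,\dots$ with integer end points and lengths $L_j$, together with integers $y_j$ such that $y_j,y_{j+1}\in I_j$. Its boxes are
\[
D_j:=\{z:jT\le t(z)\le(j+1)T,\ h(z)\in I_j\}.
\]
Let $A_j$ be the copy of $A^{L_j}_T$ that belongs to $D_j$, and set
\[
B_j:=\ln Z^{D_j}\big([jT,y_j],[(j+1)T,y_{j+1}]\big).
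\]

\begin{proposition}\label{p.corridor}
For $\delta,\eta\in(0,1)$ there are constants $\Lambda\ge1$ and $C$ such that the following holds for all large real $N$ and $T:=2\lceil\Lambda N^{3/2}\rceil$. For every deterministic corridor with $\delta N\le L_j\le N/\delta$, with probability at least $1-e^{-\sqrt N/C}$, the three quantities
\[
\Big|\sum_{i<j}\Big(A_i+\frac{\kappa T}{L_i}\Big)\Big|,\qquad\Big|\sum_{i<j}\Big(B_i+\frac{\kappa T}{L_i}\Big)\Big|,\qquad V(D_j)
\]
are at most $\eta(N+jT/N)$ for all $j$ for which they are defined.
\end{proposition}

\begin{proof}
For large $\Lambda$ Lemma~\ref{l.block} applies to every box. Together with Proposition~\ref{p.gamma} it gives
\[
\Big|\E A_i+\frac{\kappa T}{L_i}\Big|\le C\sqrt{N/\delta}+o(T/N),
\]
where $C$ does not depend on $\Lambda$. Fix $\Lambda$ so large that the right-hand side is at most $\eta T/(2N)$ for large $N$.

The variables $Y_i:=(A_i-\E A_i)/\sqrt N$ are independent and centred, and their norms $\|Y_i\|_*$ are uniformly bounded. Hence $\E e^{\pm sY_i}\le e^{s\eta/2}$ for some small fixed $s>0$. Markov's inequality gives
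\[
\PP\Big(\Big|\sum_{i<j}Y_i\Big|>\eta(\sqrt N+j)\Big)\le2e^{-s\eta(\sqrt N+j/2)}.
\]
Since $\sqrt N\le T/(2N)$, summing over $j$ deals with the first quantity. The second is treated in the same way. Finally, by (\ref{e.V}) the bound on $V(D_j)$ fails with probability at most $CN^5e^{-(\sqrt N+j)/C}$, which we again sum over $j$.
\end{proof}

\section{Asymptotic properties of one-sided travelling waves}\label{s.asym}

The following proposition is a quantitative version of Theorem~\ref{t.quenched}. Its error bound also gives one half of Theorem~\ref{t.annealed}.

\begin{proposition}\label{p.quant}
For $y\ge0$ and $\eta'>0$ there is a constant $C$ such that, for all large $N$, each of the inequalities
\[
\Big|\frac1N\ln q_{N^2}\big(yN,c^*\big)+\big(\sqrt{2\kappa\theta}-\theta y\big)^+\Big|\le\eta',\qquad\Big|\frac1N\ln q\big(yN,c^*+\tfrac1N\big)+(\kappa-\theta y)^+\Big|\le\eta'
\]
holds with probability at least $1-e^{-\sqrt N/C}$. In the first one $N^2$ is assumed to be an integer.
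\end{proposition}

\begin{proof}
The first two parts bound the survival probability from above and from below in terms of a corridor of arbitrary shape. In the third part we choose the shape.

Let $\iota=0$ in the critical case and $\iota=1$ in the near-critical case. In generation $sN^2$ fragments are killed below the height $-N(y+\iota s)$. Let $\ell$ be a Lipschitz function, bounded away from $0$ and $\infty$, with $\ell(0)>y$. Define
\[
u(s):=\ell(s)-y-\iota s,\qquad\Psi(s):=\theta u(s)+\kappa\int_0^s\frac{\mathrm dr}{\ell(r)}.
\]
Fix a small $\eta>0$, take $T$ from Proposition~\ref{p.corridor} and set $s_j:=jT/N^2$. Both corridors below have $L_j=N\ell(s_j)+O(\sqrt N)$, so that
\begin{equation}\label{e.riemann}
\sum_{i<j}\frac{\kappa T}{L_i}=N\kappa\int_0^{s_j}\frac{\mathrm dr}{\ell(r)}+O(s_j\sqrt N).
\end{equation}
In both we take $y_0=0$ and any admissible $y_1,y_2,\dots$, and we work on the event of Proposition~\ref{p.corridor}.

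\underline{Part I} Fix $S>0$ and let $J:=\lfloor SN^2/T\rfloor$. For $j<J$ set
\[
I_j:=\big[\lfloor-N(y+\iota s_{j+1})\rfloor,\ \lfloor Nu(s_j)\rfloor\big].
\]
A living line of descent can leave this corridor only through the top. The tops of consecutive boxes differ by $O(\sqrt N)$. So before leaving, the line visits a site of some $D_j$ with height at least $Nu(s_j)-C\sqrt N$. By (\ref{e.Z}) and (\ref{e.riemann}) the quenched mean number of such visits in $D_j$ is at most
\[
|D_j|\exp\Big(\sum_{i<j}A_i+V(D_j)-\theta Nu(s_j)+C\sqrt N\Big)\le e^{-N\Psi(s_j)+3\eta N(1+S)}.
\]
The mean number of lines that stay in the corridor up to generation $JT$ is at most
\[
\exp\Big(\sum_{i<J}A_i+\theta N(y+\iota S)+\theta\Big)\le e^{-N(\Psi(S)-\theta\ell(S))+3\eta N(1+S)}.
\]
Adding these bounds, we obtain for large $N$
\begin{equation}\label{e.upper}
\frac1N\ln q_{JT}\big(yN,c^*+\tfrac\iota N\big)\le-\min\Big(\min_{[0,S]}\Psi,\ \Psi(S)-\theta\ell(S)\Big)+4\eta(1+S).
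\end{equation}

\underline{Part II} Now set
\[
I_j:=\big[\lceil-N(y+\iota s_j)\rceil,\ \lfloor Nu(s_j)\rfloor\big].
\]
No site of this corridor lies in the killing region, so Lemma~\ref{l.second} applies with $z_j=[jT,y_j]$. By (\ref{e.Z}),
\[
M_0\cdots M_j=e^{B_0+\dots+B_j-\theta y_{j+1}},\qquad\max(R_j,1)\le e^{V(D_j)+\theta(Nu(s_j)-y_{j+1})}.
\]
Thus for large $N$, and for any number $J$ of boxes, the right-hand side of (\ref{e.second}) is at most
\begin{equation}\label{e.sum}
\sum_{j<J}e^{N\Psi(s_j)+3\eta N(1+s_j)}.
\end{equation}

\underline{Part III} Consider the critical case. By monotonicity in $y$ we may assume that $y\le\sqrt{2\kappa/\theta}$. For a small $\ell_1>0$ let
\[
\ell(s):=\sqrt{\ell_1^2+2\kappa(1-s)/\theta},\qquad0\le s\le1.
\]
Then $\theta\ell'=-\kappa/\ell$, so $\Psi$ is constant and equal to $\theta(\ell(0)-y)$. We use (\ref{e.upper}) with $S=1$ and (\ref{e.sum}) with $J=\lceil N^2/T\rceil$. This gives
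\[
\Big|\frac1N\ln q_{N^2}(yN,c^*)+\theta(\ell(0)-y)\Big|\le\theta\ell_1+8\eta.
\]
Since $\theta\ell(0)\to\sqrt{2\kappa\theta}$ as $\ell_1\downarrow0$, the first assertion follows.

In the near-critical case we take $\ell$ constant, so that
\[
\Psi(s)=\theta(\ell-y)+(\kappa/\ell-\theta)s.
\]
For the upper bound we may assume that $y<\kappa/\theta$. Choose $\ell\in(y,\kappa/\theta)$ close to $\kappa/\theta$. Then $\Psi$ increases linearly, and for a large fixed $S$ the minimum in (\ref{e.upper}) is $\theta(\ell-y)$. It remains to take $\eta$ small.

For the lower bound choose $\ell$ slightly larger than $\max(y,\kappa/\theta)$, and $\eta$ with $3\eta<\theta-\kappa/\ell$. Then (\ref{e.sum}) is a geometric sum. For large $N$ it is at most $2e^{N\theta(\ell-y)+3\eta N}$, uniformly in $J$. Letting $J\to\infty$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.quenched}]
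Apply Proposition~\ref{p.quant} and the Borel-Cantelli lemma for all rational $y\ge0$, along $N=\sqrt n$ in the critical case and along $N\in\N$ in the near-critical case. The survival probabilities are monotone in $x$ and $c$, and the limits are continuous in $y$. The general statement therefore follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.annealed}]
Let $N=\sqrt n$ or $N=1/\eps$. Proposition~\ref{p.quant} with a small $y>0$ shows that both expectations are at most $e^{-N/C}+e^{-\sqrt N/C}$. This gives the upper bounds. For the lower bounds we may take $x=0$. We construct an event of probability at least $e^{-C\sqrt N}$ on which the quenched survival probability is bounded away from $0$.

\underline{Part I} Fix $B>\max(2+2\theta,6\kappa)$. We claim that there are $\rho>0$, $j_0\in\N$ and even integers $T_j\in[j^3,Cj^3]$ such that, for $j\ge j_0$ and $D=\{t\le T_j,\ 0\le h\le j^2\}$,
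\begin{equation}\label{e.good}
\PP\big(\ln Z^{j^2}_{T_j}(0,0)\ge Bj,\ V(D)\le j^2\big)\ge\rho.
\end{equation}
Let $L=j^2$. We use a time $2\lceil2L^{3/2}\rceil$ to go from height $0$ to height $\lfloor L/2\rfloor$, and the same time to return at the end. By (\ref{e.lower}) there is a constant $C_1$ such that each of these two partition functions exceeds $e^{-C_1j}$ with probability at least $\frac12$.

In between we place $\lceil2(B+2C_1)\rceil$ moves of order $L/2$ without displacement. By (\ref{e.B3}) each of them exceeds $e^{j/2}$ with probability at least $1/C$. All these pieces are independent, so the first event in (\ref{e.good}) has probability bounded away from $0$. By (\ref{e.V}) the second event fails with probability at most $Cj^{10}e^{-j/C}$. This proves the claim.

\underline{Part II} Place translates of these boxes for $j=j_0,\dots,J$ one after the other in time. Let $\mathcal E_J$ be the event that each of them has the property in (\ref{e.good}). Then $\PP(\mathcal E_J)\ge\rho^J$. Apply Lemma~\ref{l.second} to these boxes, with all the sites $z_j$ at height $0$. On $\mathcal E_J$ the box with index $j$ has $M_j\ge e^{Bj}$ and $R_j\le e^{(1+\theta)j^2}$. Hence the right-hand side of (\ref{e.second}) is at most
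\[
C_2:=1+K\sum_{j\ge j_0}T_j\,e^{(1+\theta)j^2-B(j^2-j_0^2)/2}<\infty.
\]
The boxes cover $n$ generations for some $J\le Cn^{1/4}$. Thus $\E q_n(0,c^*)\ge\rho^J/C_2$, which is the first lower bound.

For the second one let $N=1/\eps$ and $J=\lceil\sqrt N\rceil$. After the last box we append a time translate of the corridor from Part~II of the proof of Proposition~\ref{p.quant}, with $\iota=1$, $y=0$ and $\ell\equiv2\kappa/\theta$. It avoids the killing region, because the killing height decreases in time.

For small $\eta$ the sums (\ref{e.sum}) for this corridor are at most $e^{3\kappa N}$. They bound its terms in (\ref{e.second}) on an event that is independent of $\mathcal E_J$ and has probability at least $\frac12$. In (\ref{e.second}) for the combined family of boxes these terms are further divided by $M_{j_0}\cdots M_J\ge e^{B(N-j_0^2)/2}$. As $B>6\kappa$, they contribute at most $1$ for large $N$. Therefore $\E q(0,c^*+\eps)\ge\rho^J/(2C_2+2)$.
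\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.cmd}]
Let $y^*:=\sqrt{2\kappa/\theta}$. Since $P^\omega(\Delta_n\le x)=q_n(x,c^*)$, Theorem~\ref{t.quenched} and the Borel-Cantelli lemma give $\liminf\Delta_n/\sqrt n\ge y^*$ almost surely.

For the converse we first check that the population grows exponentially on survival. In the setting of the proof of Proposition~\ref{p.survive}, the martingale $\mathcal N_J/(M_0\cdots M_{J-1})$ is bounded in $L^2(P^\omega)$, by the proof of Lemma~\ref{l.second}. Hence, for a.e.\ $\omega$, with positive probability $J^{-1}\ln\mathcal N_J\to\E\ln M_0>0$. The H\"older argument that led to (\ref{e.holder}) shows that, almost surely on survival, some fragment founds such a family. So there are constants $b,\beta>0$ such that, on survival, every sufficiently late time interval of length $b$ contains a generation $r$ with at least $e^{\beta r}$ fragments.

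Fix $\delta>0$ and consider the generations $r\in[\delta\sqrt n,\delta\sqrt n+b]$. They contain $O(\sqrt n)$ sites that can be reached from $o$. By Proposition~\ref{p.quant} and the Borel-Cantelli lemma, a.s.\ for all large $n$, the environment seen from each of these sites satisfies
\[
q_n(y^*\sqrt n,c^*)\ge e^{-\beta\delta\sqrt n/2}.
\]
Call a fragment successful if it founds a line of length $n$ that never falls more than $y^*\sqrt n$ below its initial height. The quenched probability that such a generation $r$ has at least $e^{\beta r}$ fragments, none of them successful, is at most $\exp(-e^{\beta\delta\sqrt n/2})$. This is summable in $n$. All heights up to generation $r$ are at least $-r/2$. Hence, a.s.\ on survival, $\Delta_n\le(y^*+\delta)\sqrt n$ for all large $n$. Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AJ} E. A\"id\'ekon and B. Jaffuel. Survival of branching random walks with absorption. \emph{Stochastic Process. Appl.} 121 (2011).
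\bibitem{Bar} G. Barraquand. Integral formulas for two-layer Schur and Whittaker processes. arXiv:2409.08927.
\bibitem{BCY} G. Barraquand, I. Corwin and Z. Yang. Stationary measures for integrable polymers on a strip. \emph{Invent. Math.} 237 (2024). arXiv:2306.05983.
\bibitem{BSS} R. Basu, T. Sepp\"al\"ainen and X. Shen. Temporal correlation in the inverse-gamma polymer. \emph{Comm. Math. Phys.} 405 (2024). arXiv:2305.11086.
\bibitem{BSSly} R. Basu, V. Sidoravicius and A. Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.
\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e. Survival probability of the branching random walk killed below a linear boundary. \emph{Electron. J. Probab.} 16 (2011).
\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg. Survival of near-critical branching Brownian motion. \emph{J. Stat. Phys.} 143 (2011).
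\bibitem{BGK} M. Birkner, J. Geiger and G. Kersting. Branching processes in random environment -- a view on critical and subcritical cases. In \emph{Interacting Stochastic Systems}, Springer, 2005.
\bibitem{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997).
\bibitem{Cha} S. Chatterjee. A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.} 47 (2019).
\bibitem{CY} F. Comets and N. Yoshida. Branching random walks in space-time random environment: survival probability, global and local growth rates. \emph{J. Theoret. Probab.} 24 (2011).
\bibitem{DS} B. Derrida and D. Simon. The survival probability of a branching random walk in presence of an absorbing wall. \emph{Europhys. Lett.} 78 (2007).
\bibitem{FZ} M. Fang and O. Zeitouni. Consistent minimal displacement of branching random walks. \emph{Electron. Commun. Probab.} 15 (2010).
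\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased random walks on trees. \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{GHS} N. Gantert, Y. Hu and Z. Shi. Asymptotics for the survival probability in a killed branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011).
\bibitem{GM} O. Garet and R. Marchand. The critical branching random walk in a random environment dies out. \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{HHK} J. W. Harris, S. C. Harris and A. E. Kyprianou. Further probabilistic analysis of the Fisher-Kolmogorov-Petrovskii-Piscounov equation: one sided travelling-waves. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 42 (2006).
\bibitem{Kes} H. Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7 (1978).
\bibitem{Kno} R. Knobloch. One-sided FKPP travelling waves in the context of homogeneous fragmentation processes. arXiv preprint, 2012.
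\bibitem{KK} R. Knobloch and A. E. Kyprianou. Survival of homogeneous fragmentation processes with killing. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).
\bibitem{KM} J. Krug and P. Meakin. Universal finite-size effects in the rate of growth processes. \emph{J. Phys. A} 23 (1990).
\bibitem{KT} J. Krug and L.-H. Tang. Disorder-induced unbinding in confined geometries. \emph{Phys. Rev. E} 50 (1994).
\bibitem{LNP} C. Licea, C. M. Newman and M. S. T. Piza. Superdiffusivity in first-passage percolation. \emph{Probab. Theory Related Fields} 106 (1996).
\bibitem{LH1} Y. Lv and W. Hong. On the barrier problem of branching random walk in a time-inhomogeneous random environment. arXiv:2202.13173.
\bibitem{LH2} Y. Lv and W. Hong. Asymptotic behavior for the quenched survival probability of a supercritical branching random walk in random environment with a barrier. arXiv:2406.15150.
\bibitem{MS} P. Maillard and J. Schweinsberg. Yaglom-type limit theorems for branching Brownian motion with absorption. \emph{Ann. H. Lebesgue} 5 (2022).
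\bibitem{Sep} T. Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.} 40 (2012).
\end{thebibliography}

\end{document}
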